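\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{Removing Folds from Weinstein Skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starkston's arborealization theorem states that a Weinstein skeleton whose joints have only tangencies of type $\Sigma^{1,0}$ can be made arboreal by a Weinstein homotopy. We give a short proof when the tangencies lie at smooth points of the Legendrian links, a case which covers all Weinstein $4$-manifolds. One cancelling pair places the fold on a new joint, and a small perturbation then removes it. We also show that if the hypothesis is imposed only on each smooth stratum separately, the statement is false in dimension $8$. The reason is that a Weinstein manifold with an arboreal skeleton satisfies $4c_1^2=0$.
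\end{abstract}
\maketitle

\section{Introduction}

The skeleton of a Weinstein manifold is an isotropic complex whose singularities can be very complicated. Nadler \cite{N1,N2} proposed to replace them by the \emph{arboreal} singularities, a finite list in each dimension, and Starkston \cite{S} showed how to approach this by Weinstein homotopies. She thickens the stable manifolds to Lagrangian \emph{bones}. Each bone contains a manifold $Z$ of zeros of the Liouville field, its \emph{marrow}. The other bones that approach $Z$ cut out a singular Legendrian $\cK\subset S^*Z$, which we call the \emph{link}, and they attach along its front, the \emph{joints}. Generically the skeleton fails to be arboreal only because of tangencies between $\cK$ and the fibers of $S^*Z$. Her main result \cite[Theorem 1.3]{S} says that these can be removed when they all have type $\Sigma^{1,0}$, that is, when they are folds.

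Folds are defined for smooth Legendrians, while $\cK$ is singular, so this hypothesis has two readings. In the first, the link itself is smooth at each tangency. We give a short proof of the theorem in this reading.

\begin{theorem}\label{thm:main}
Let $W$ be a Weinstein manifold whose skeleton is built of bones meeting along joints. Assume:
\begin{itemize}
\item[(F)] near each of its tangencies, every link is a smooth manifold, possibly with boundary, and the tangency is a fold.
\end{itemize}
Then $W$ is Weinstein homotopic to a structure whose skeleton has only arboreal singularities.
\end{theorem}

\begin{cor}[Starkston]\label{cor:four}
Every Weinstein $4$-manifold is Weinstein homotopic to one with an arboreal skeleton.
\end{cor}

Theorem \ref{thm:main} also contains the case used in \cite{AD}, a critical handle attached along a Legendrian sphere whose front has only cusps.

In the second reading, one asks only that the open piece of $\cK$ coming from each bone has only folds. This is more general, and it is the reading in \cite[\S4.2]{S}, where fold loci may run into joints. \emph{We do not prove the theorem in this generality. We show that it is false.}

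\begin{theorem}\label{thm:obs}
If a Weinstein manifold $W$ has an arboreal skeleton, then $4c_1(W)^2=0$ in $H^4(W;\mathbb Z)$.
\end{theorem}

\begin{theorem}\label{thm:ex}
There is a Weinstein $8$-manifold, built of three bones meeting along joints, in which the front projection of each bone to each lower marrow has only folds, and for which $c_1^2$ has infinite order. It is not Weinstein homotopic to any structure with an arboreal skeleton.
\end{theorem}

So some condition at the singular points of the links is necessary. We do not claim that (F) is the weakest one, and we prove nothing about intermediate cases, such as a compact fold locus crossed by the joint of a higher bone. The example has cusps on a bone of positive index, and folds that run into a joint. In that situation the bones added in \cite{S} create new tangencies lower down, and the argument there does not show that these are again folds.

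Theorem \ref{thm:obs} appears to be new. The obstruction known previously is the existence of an $(n,n-1)$-polarization, or $\mathcal I$-structure, and it was left open whether this is sufficient \cite{AEN2,ALW}. It is not, since such a structure always exists in dimension $8$ \cite[\S1.3]{AEN2}.

Starkston's proof first localizes the flow by inserting cancelling zeros along the entire link. She thickens these to a Reeb ribbon, resolves the resulting products of arboreal singularities, and undoes unwanted holonomy. Only then does she replace the fold, by a second thickening with a prescribed foliation. We omit all of the localization. We create one cancelling pair beside the fold, so that the stable manifold of the saddle is a U-shaped hypersurface with one leg on the fold. It meets no other joint, so no products appear. After we thicken it, the two halves of the folded sheet can be moved independently, and adding $\pm\eps u^2$ to them removes the tangency.

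Section \ref{s:setup} fixes definitions and gives a criterion for a family of Liouville forms to be a Weinstein homotopy. Section \ref{s:bones} treats thickening and general position. Section \ref{s:tang} proves Theorem \ref{thm:main} and Corollary \ref{cor:four}. Section \ref{s:limits}, which is not needed for these, proves Theorems \ref{thm:obs} and \ref{thm:ex}.

\section*{Acknowledgment of sources}

We use the definitions of \cite{S} but none of its results. Thickening, and the idea of letting the tangent plane jump over the vertical at a trivalent edge, come from that paper, which builds on \cite{N2}. Our jump is a ridge in the sense of \'Alvarez-Gavela, Eliashberg and Nadler, who arborealize polarized manifolds by a longer route \cite{AEN2}. We use their local normal form \cite{AEN1} for arboreal germs. Changing the flow along a Lagrangian by a cotangent lift is from \cite[Chapter 12]{CE}, and Lemma \ref{l:lyap} is a standard argument of Conley theory \cite{C}. The idea of obstructing arboreal skeleta by characteristic classes is due to Pardon and Galatius and is developed in \cite{ALW}.

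\section{Technical set-up}\label{s:setup}

\subsection{Liouville and Weinstein structures}

A Weinstein structure on $W^{2n}$ consists of a Liouville form $\lambda$, with Liouville field $V$, and an exhausting function $\phi$ which is \emph{Lyapunov}: $d\phi(V)\ge\delta(|V|^2+|d\phi|^2)$ for a positive function $\delta$. As in \cite{S}, the structure has finite type, zeros need not be isolated, and a Weinstein homotopy is a smooth family of such structures. Our homotopies fix $V$ outside a compact set. The \emph{skeleton} is the set of points with bounded forward trajectory. If $d\lambda=dp\wedge dq$, then adding $dH$ to $\lambda$ adds $H_q\partial_p-H_p\partial_q$ to $V$.

Any contact isotopy of a regular level of $\phi$ is realized by a Weinstein homotopy which changes $V$ only in a thin collar of that level and composes the holonomy across the collar with the isotopy \cite[Lemma 12.5]{CE}. We call this \emph{applying the isotopy in that level}. It does not affect the skeleton above the collar.

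\subsection{Front projections and tangencies}\label{s:front}

A \emph{limit plane} of a singular Lagrangian or Legendrian is a limit of tangent planes at smooth points. Let $\pi:S^*Z\to Z$ be the front projection. A \emph{tangency} of a Legendrian $\cK\subset S^*Z$ is a point at which some limit plane meets the \emph{vertical} $\ker d\pi$ nontrivially. We write $C(\cK)\subset T^*Z$ for the positive cone over $\cK$.

If $\cK$ is smooth, then $d\pi$ maps $T_\xi\cK$ to the hyperplane $\ker\xi$, which has the same dimension. A tangency is a \emph{fold} if the determinant of this map vanishes transversally, along a hypersurface $\Sigma$, and the kernel is a line transverse to $\Sigma$. Folds are stable. Near $\Sigma$ the front has the form
\begin{equation}\label{eq:cusp}
(\sigma,u)\mapsto\iota(\sigma,u^2,u^3),
\end{equation}
where $\iota$ immerses a neighborhood of $\Sigma\times0\subset\Sigma\times\R^2$ in $Z$, and the last coordinate co-orients the front. Co-oriented by $u$, the hypersurface $\Sigma$ is dual to the Maslov class. See \cite{AGV} for these classical facts.

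\subsection{Arboreal singularities}\label{s:arb}

We use the inductive definition of \cite{AEN1}, which is the criterion checked in \cite[\S3.4]{S}. Like \cite{S}, we allow free boundary, which gives Nadler's generalized singularities with marked leaves.

\begin{definition}\label{d:arb}
The \emph{arboreal} Lagrangian germs form the smallest class that is invariant under symplectomorphisms and contains
\begin{enumerate}
\item the smooth germs, with or without boundary;
\item the germs $\R^n\cup C(\Lambda_1)\cup\dots\cup C(\Lambda_r)\subset T^*\R^n$, where the $\Lambda_i$ are arboreal Legendrian germs without tangencies, centered at distinct points of $S_0^*\R^n$, and the fronts of the strata through the centers meet transversally at $0$.
\end{enumerate}
An arboreal Legendrian germ is one contactomorphic to the lift of an arboreal Lagrangian germ.
\end{definition}

In (2), transversality makes the centers linearly independent. We call $\bigcup\pi(\Lambda_i)$ an \emph{arboreal front}.

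By \cite[Theorem 1.2]{AEN1}, an arboreal germ without free boundary is symplectomorphic to $L_T\times\R^d$. Here $L_T$ is a model depending only on a signed rooted tree, and $0\times\R^d$ is the stratum through the center. A germ with free boundary is a union of strata of one without: continue each sheet past its free boundary, and attach one more sheet along that boundary at a small angle. Hence every arboreal germ, and every arboreal front, is a product along its central stratum. In particular, since $V$ is tangent to the strata, an arboreal skeleton meets a regular level in an arboreal Legendrian.

\subsection{Weinstein homotopies}

\begin{lemma}\label{l:lyap}
Let $C=\phi^{-1}[c_0,c_1]$ for regular values $c_0,c_1$. For $\tau\in[0,1]$ let $\lambda_\tau=\lambda+dH_\tau$, where $H_0=0$ and the $H_\tau$ are supported in a compact subset of the interior of $C$. Let $I$ be the set of pairs $(w,\tau)$ such that the whole $V_\tau$-trajectory of $w$ lies in $C$. If a smooth family $\psi_\tau$ is Lyapunov for $V_\tau$ near $I$, then the $\lambda_\tau$ are the forms of a Weinstein homotopy.
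\end{lemma}

\begin{proof}
Regard the $V_\tau$ as one field on $C\times[0,1]$. Extend $\psi$ arbitrarily from a neighborhood $O$ of the compact set $I$ on which it is Lyapunov. The trajectory of a point outside $I$ leaves $C$ in forward or backward time. On a thin flow box running from that point to $\partial C$ there is a function which is nondecreasing along the flow, has positive derivative at the point, and extends by zero. A finite sum $g$ of such functions vanishes near $I$ and has positive derivative outside $O$. Then $g+\eps\psi$ is Lyapunov for small $\eps>0$.

Rescale this function affinely to a function $f$ with values in the middle third of $[c_0,c_1]$. Put $\phi_\tau=\phi+\theta(\phi)(f-\phi)$, where $\theta$ rises from $0$ to $1$ just after $c_0$ and falls back just before $c_1$. Where $\theta\ne1$ we have $V_\tau=V$ and $\theta'(\phi)(f-\phi)\ge0$, so $\phi_\tau$ is Lyapunov. Finally, join $\phi$ to $\phi_0$ linearly.
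\end{proof}

\section{Lagrangian bones and their non-tangential singularities}\label{s:bones}

\subsection{Bones and thickening}

The following is the setting of \cite[\S3.3]{S}, with Weinstein's standard handle as the model.

\begin{definition}
A skeleton is \emph{built of bones meeting along joints} if each component $Z$ of the zero set, called a \emph{marrow}, has the following form for some $k$, its \emph{index}. It is a compact $(n-k)$-manifold along which $V$ is Morse--Bott, and $V$ repels in the outward direction at $\partial Z$. Near the interior of $Z$,
\begin{equation}\label{eq:model}
\lambda=p\,dq+2y\,dx+x\,dy,\qquad V=p\,\partial_p+2y\,\partial_y-x\,\partial_x\qquad\text{on }T^*Z\times\R^{2k}.
\end{equation}
Near $Z$ the skeleton is $(Z\cup C(\cK))\times\R^k_x$, where the \emph{link} $\cK$ is a compact singular Legendrian over the interior of $Z$. The stable manifold of $Z$ is its \emph{bone}.
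\end{definition}

We may always assume that distinct components of the zero set have distinct values of $\phi$. From now on $\chi$ denotes a nonincreasing cutoff which equals $1$ exactly on $[0,\delta]$ and vanishes on $[2\delta,\infty)$, where $\delta>0$ is small and is chosen anew each time.

\begin{lemma}\label{l:thick}
Let $B$ be a closed connected manifold of zeros, with a neighborhood in $T^*B\times\R^{2k}\times\R^{2m}$ on which
\[
\lambda=\xi\,d\sigma+(1+a)y\,dx+ax\,dy+e\,p\,dq-(1-e)q\,dp,\qquad a>0,\quad 0<e<1.
\]
A Weinstein homotopy, changing $\lambda$ only arbitrarily near $B$, replaces $B$ by a marrow $B\times D^m$ with $D^m\subset\R^m_q$. Near its interior, the last two terms of $\lambda$ become $p\,dq$. The Lagrangians $\{q=\xi=y=0\}$ and $\{p=\xi=y=0\}$ remain invariant, and the new bone lies in the second.
\end{lemma}

\begin{proof}
Put $w=(\xi,x,y)$, $\rho=|q|^2+|p|^2$, $\gamma=\chi(\rho)\chi(|w|^2)$, and $H_\tau=\tau(1-e)\gamma\,q\cdot p$. The terms containing $d\gamma$ do not affect $\rho$, so
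\[
\tfrac12\,d\rho(V_\tau)=(1-e)(1-\tau\gamma)|q|^2+\big(e+\tau(1-e)\gamma\big)|p|^2\ge0.
\]
The sets $\{q=0\}$ and $\{p=0\}$ are invariant, and on them $(\sigma,w)$ evolves as before. The zeros are given by $w=p=0$ and $(1-\tau\gamma)q=0$. They form $B$ for $\tau<1$, and $B\times\{|q|^2\le\delta\}$ for $\tau=1$.

Suppose a trajectory stays in the chart for all positive time. Its limit set is compact and invariant, and $d\rho(V_\tau)=0$ on it, so it consists of zeros. Near the zeros $|p|$ grows exponentially. Hence $p=0$ on the trajectory, and then $\xi=y=0$. If it stays for all negative time too, then $x=0$. In that case it is a zero, because otherwise $q$ would move radially outward.

For small $\delta$, a trajectory that leaves the chart after meeting the support of $H_\tau$ never meets it again, because $\phi$ has grown by more than its oscillation on the support. So for a cobordism $C$ containing no other zeros, the set $I$ of Lemma \ref{l:lyap} consists of zeros. Near them use
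\[
\psi_\tau=f_\tau(|q|^2)+|p|^2+|\xi|^2+|y|^2-|x|^2,\qquad f_\tau'=1-\tau\chi .
\]
There $\dot q=(1-e)f_\tau'q+O(|p|^2)$ and $f_\tau'q$ is small. Thus $d\psi_\tau(V_\tau)$ and $|V_\tau|^2+|d\psi_\tau|^2$ are both comparable to $|f_\tau'q|^2+|p|^2+|w|^2$, and Lemma \ref{l:lyap} applies.
\end{proof}

\subsection{General position}\label{s:gen}

Contact isotopies move finitely many distinct points independently. By Sard's theorem, a generic small one therefore makes the fronts of the strata of a Legendrian mutually transverse. So if the link of an index $0$ marrow is arboreal and has no tangencies, a small isotopy makes the skeleton arboreal along that marrow, by Definition \ref{d:arb}. Positive index needs more care, because a perturbation higher up destroys the product form of the skeleton.

\begin{prop}\label{p:gen}
Assume (F), and that links of marrows of positive index have no tangencies. After small contact isotopies in regular levels, the skeleton is arboreal away from the index $0$ marrows, and the links of these still satisfy (F).
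\end{prop}

\begin{proof}
Treat the marrows $Z$ of positive index in decreasing order of $\phi$. Assume inductively that, in a level just above $Z$, the skeleton is an arboreal Legendrian $\cL$ whose limit planes are as close as we wish to limit planes of the original skeleton. By a small isotopy, make the strata of $\cL$ transverse to $\{x=0\}$, and make the fronts in $Z$ of their intersections with $\{x=0\}$ mutually transverse.

Fix $q_0\in Z$. The covectors of $\cL\cap\{x=0\}$ over $q_0$ are linearly independent, so there are coordinates $q=(q',z)$ such that $t=p_z$ is positive on all of them. The functions
\[
X=tx,\qquad Y=y/t^2,\qquad \hat z=z+X\cdot Y,\qquad \hat p=p'/t
\]
are constant along $V$, and $\lambda=t\,(d\hat z+\hat p\,dq'+Y\,dX)$. So near these trajectories $\cL$ is described by a front $\cH$ in $(q',\hat z,X)$-space. It has no tangencies, since the original had none. Thus $\cH$ is an arboreal front whose central stratum is transverse to $\{X=0\}$. By \S\ref{s:arb}, $\cH=\{(g_X(q),X):q\in H\}$ for a front $H\subset Z$ and local diffeomorphisms $g_X$ with $g_0=\mathrm{id}$.

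Consider the generating function $\langle p,g_{tx}(q)\rangle+y\cdot x$, with $(q,x)$ the old positions and $(p,y)$ the new momenta. It defines a symplectomorphism germ fixing the zero section. On the image of the positive conormal of $H\times\R^k$ we have $(q',\hat z)=g_X(q)$ and $Y=-\langle p/t,\partial_Xg\rangle$, and $p$ is conormal to $g_X(H)$. These are the equations of the trajectories through $\cL$. Since $H\times\R^k\cong\cH$ is an arboreal front, the skeleton is arboreal at $q_0$, and the flow carries this along the whole bone.

To continue the induction, note that a smooth piece $\hat z=F(q',X)$ of the front sweeps out the Lagrangian
\[
z=S_t,\qquad p'=-S_{q'},\qquad y=-S_x,\qquad\text{where } S=tF(q',tx).
\]
Its tangent plane depends continuously on $t\ge0$, on $x$, and on the $2$-jet of $F$. Applying this in finitely many charts fixed in advance shows that the limit planes are still close to the original ones below $Z$. For trajectories that stay away from $Z$ this is clear.

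Finally consider an index $0$ link. Its original tangencies form a compact set of smooth points, whose forward trajectories end at points of a marrow lying on no joint. Near this set the link is a single sheet, and it undergoes a $C^\infty$-small perturbation, which preserves folds. Elsewhere its limit planes remain transverse to the vertical.
\end{proof}

\section{Singularities of tangency}\label{s:tang}

\subsection{Locating the folds}\label{s:locate}

\begin{lemma}\label{l:bottom}
If (F) holds, tangencies occur only over marrows of index $0$.
\end{lemma}

\begin{proof}
The cone over a fold is locally the product of a smooth Lagrangian with the conormal of a plane cusp,
\[
(u,t)\mapsto(u^2,\tfrac23u^3;\,-tu,\,t),\qquad t\ge0.
\]
As $(u,t)\to0$, the planes spanned by $(0,0;0,1)$ and $(\cos\theta,0;\sin\theta,0)$ all occur as limit planes. They form a loop of Maslov index $\pm1$.

If the marrow has positive index, such a singular point of the skeleton occurs with $x\neq0$. Its backward trajectory gives a singular point of a lower link, again with a loop of limit planes of index $\pm1$. The planes transverse to the vertical form a contractible set, so that singular point is a tangency. This contradicts (F).
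\end{proof}

By Proposition \ref{p:gen} we may now assume that the skeleton is arboreal away from the index $0$ marrows. Fix such a marrow $Z$, with link $\cK$. After a small isotopy, the fold locus is transverse to the free boundary of $\cK$. Let $\Sigma_0$ be one of its components.

There is a closed connected manifold $\Sigma\supset\Sigma_0$ and an embedded Legendrian $U=\Sigma\times(-1,1)_u\subset S^*Z$ with two properties: its only tangencies are folds along $u=0$, and it has a neighborhood meeting $\cK$ exactly in $\Sigma_0\times(-1,1)$. If $\Sigma_0$ is closed, take a tubular neighborhood of it in $\cK$. Otherwise continue the sheet slightly past its boundary, and let $(\sigma,v,z)$ be the coordinates on the domain of $\iota$ in \eqref{eq:cusp}. In $\{z=0,\ v\le0\}$ take a thin region whose boundary $\Sigma$ contains a neighborhood of $\Sigma_0$ in $\{z=v=0\}$. Let $U$ be the lift of a cuspidal front which extends the given one, has edge $\Sigma$, is tangent to $\{z=0\}$, and opens away from the region.

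Identify a neighborhood of $U$ with one of the zero section in $J^1U$, with contact form $dz+p_u\,du+\xi\,d\sigma$. At a point of $\Sigma$, the Legendrian planes containing $T\Sigma$ form a circle. Since $T\Sigma$ meets the vertical trivially, symplectic reduction by $T\Sigma$ shows that exactly one of them is not transverse to the vertical. Therefore:
\begin{equation}\label{eq:pencil}
\text{every Legendrian plane containing $T\Sigma$, except $TU$, is transverse to the vertical.}
\end{equation}
In particular this holds for $T\Sigma\oplus\R\partial_{p_u}$. After shrinking $U$, the Legendrians
\[
D_c=\{u=c,\ z=\xi=0\}
\]
thus have no tangencies near the zero section. Reparametrize $u$ so that $U=\Sigma\times\R$.

\subsection{Arborealizing the folds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: a cancelling pair.} On the cone over our neighborhood, $\lambda=e^s(dz+p_u\,du+\xi\,d\sigma)$. Using the fiber coordinates $\Xi=e^s\xi$ and $P=(e^sp_u,-e^sz)$, the cone becomes an open subset of $T^*(\Sigma\times\R^2_{u,s})$, and
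\[
\lambda=\lambda_{\mathrm{can}}-d\langle P,\partial_s\rangle .
\]
Since $Z$ has index $0$, this describes part of $W$ for all $s\ll0$.

Take a standard birth family $Y_\tau$ of vector fields on $\R^2$, with Lyapunov functions $g_\tau$. It starts at $Y_0=\partial_s$ and equals $\partial_s$ outside a compact set. The field $Y_1$ has one saddle and one sink, each linear and diagonal in suitable coordinates. The stable manifold $\Gamma$ of the saddle is a U-shaped curve with both ends running to $s=-\infty$, and it bounds the basin $\Omega$ of the sink. Replace $Y_\tau(u,s)$ by $Y_\tau(u/R,s/R)$ for large $R$, and translate. We may then assume that $\|DY_\tau\|\le\frac12$, that the modification takes place in $\{s\ll0\}$, and that the ends of $\Gamma$ lie on $u=0$ and $u=c>0$.

Put $E=|\Xi|^2+|P|^2$ and
\[
\lambda_\tau=\lambda-d\big(\chi(E)\langle P,Y_\tau-\partial_s\rangle\big).
\]
Near the zero section, $V_\tau$ is the fiberwise radial field plus the cotangent lift of $Y_\tau$. The term containing $\chi'$ does not affect $E$, so
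\[
dE(V_\tau)=2E-2\chi\,\langle P,DY_\tau P\rangle\ge E .
\]
Hence a trajectory with $E>0$ leaves through the top of the cone, and it does not return. Take a cobordism $C$ just above $Z$ which contains the support and no zeros of $V$. Then $I\subset\{E=0\}$, and $g_\tau+E$ is Lyapunov near this set. By Lemma \ref{l:lyap} we have a Weinstein homotopy.

In the cone, the skeleton now consists of the \emph{inner sheet} $\Sigma\times\overline\Omega$ and the \emph{outer sheet} $\Sigma_0\times(\R^2\setminus\Omega)$.

\emph{Step 2: thickening the saddle.} Near the saddle $Y_1=e\,r\partial_r-a\,x\partial_x$, with $a>0$ and $0<e\le\frac12$. Apply Lemma \ref{l:thick} to $B=\Sigma\times\{\text{saddle}\}$, with $p=r$ and $q=-P_r$. Both sheets are unchanged as sets. The new bone lies in the conormal bundle of $\Sigma\times\Gamma$, which is invariant near the zero section, and it is as close to the zero section as we wish. So it adds to the link of $Z$ two short pieces of $D_0$ and $D_c$. These have no tangencies.

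Near the new marrow, the two sheets lie in $\{q=\xi=y=0\}$, on opposite sides of $p=0$. Translation in $q$ preserves $\lambda$ there, so it defines a contact vector field on part of a level just above the marrow. Cut this field off outside a neighborhood of the points of the inner sheet with $x=0$, and apply its flow for a short time $\eta>0$. The two joints on the new marrow are now disjoint embedded hypersurfaces, at $q=0$ and $q=\eta$. So the skeleton is again arboreal away from the index $0$ marrows.

In the link of $Z$, the outer sheet has not moved. The inner sheet depends smoothly on $\eta$ up to its boundary, which lies in $D_0\cup D_c$. It is therefore the $1$-jet graph of a function $f_\eta$ on $\Sigma\times[0,c]$, with $f_\eta\to0$ in $C^\infty$ as $\eta\to0$. It is disjoint from the outer sheet.

\emph{Step 3: removing the tangency.} Let $b(u)$ equal $u^2$ near $0$ and vanish for $|u|\ge c/2$. For small $\eps$, add $\eps b$ to the inner sheet and $-\eps b$ to the outer sheet. These motions preserve $u$ and fix $\{u=0\}$ pointwise, so the two closed sheets stay disjoint. They are thus generated by a single contact Hamiltonian: $\eps b$ times a time-dependent cutoff equal to $+1$ near the inner sheet and $-1$ near the outer one. This Hamiltonian vanishes to second order on $D_0\cup D_c$, so it fixes them. Apply its flow in a level just above $Z$.

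Let $m$ be the determinant of the front projection (\S\ref{s:front}) for the graph of $\eps b$. Near $u=0$,
\[
m=\alpha(\sigma)\,u+\beta(\sigma)\,\eps+O(u^2+\eps^2).
\]
Here $\alpha\ne0$ because $U$ has a fold. At $u=0$, the function $m$ is affine in $\eps$, and by \eqref{eq:pencil} it vanishes only for $\eps=0$. So $\beta\neq0$. As $\Sigma$ is connected, we can choose the sign of $\eps$ so that $\beta\eps/\alpha>0$ everywhere.

For small $\eps$, the graph of $\eps b$ then has no tangency over $0\le u\le c$, and the graph of $-\eps b$ has none over $u\le0$. This choice of $\eps$ does not depend on $\eta$. So we may take $\eta$ small enough that the graph of $f_\eta+\eps b$ has no tangency either.

We have removed $\Sigma_0$ and created no new tangency. Repeat this for each component of each fold locus. The index $0$ links are then arboreal and have no tangencies, and a generic small isotopy finishes the proof (\S\ref{s:gen}).
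\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
We may assume that $W$ consists of standard handles attached in order of index \cite[Chapter 12]{CE}. Each zero then has a chart as in Lemma \ref{l:thick}, with $B$ a point, $a=1$ and $e=\frac12$.

Consider a zero of index $1$. Generically the attaching circles cross $\{x=0\}$ transversally, at points with $p\ne0$ and with distinct directions $(q,p)$. Near each crossing the circle is the $1$-jet graph of a function of $X$, as in Proposition \ref{p:gen}. Make these functions constant near $X=0$ by a Legendrian isotopy. Near the zero, the skeleton is then the $x$-axis times finitely many rays, none of them in $\{p=0\}$.

The coordinate change $(q,p)\mapsto(q/R,Rp)$ preserves $\lambda$ and brings the rays as close to $\{q=0\}$ as we wish. Dilations of the chart preserve the rays and $V$, so we may use one fixed thickening, dilated to fit in the chart. In it, $\{q=y=0\}$ is invariant and reaches the center of the marrow. So for large $R$ the sheets reach the marrow near its center, transversally to $\{x=0\}$. A further isotopy of the same kind puts them in product form, over distinct points.

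At a zero of index $0$, the skeleton is the cone over a Legendrian graph in $S^3$, which generically misses the circle $\{p=0\}$. Squeezing and thickening in the same way gives a link over the interior of the new marrow.

The skeleton is now built of bones meeting along joints. Its links are finite sets or graphs with smooth edges. Generically their only tangencies are folds in the interiors of edges, so (F) holds.
\end{proof}

\section{Folds that run into joints}\label{s:limits}

\subsection{An obstruction}

\begin{proof}[Proof of Theorem \ref{thm:obs}]
Let $L$ be the skeleton. Choose a compatible almost complex structure and put $K=(\Lambda^n_\C TW)^{\otimes2}$, so that $c_1(K)=2c_1(W)$. A Lagrangian plane $P$ with orthonormal basis $e_i$ determines a unit vector $s(P)=(e_1\wedge\dots\wedge e_n)^{\otimes2}$ of $K$.

Let $O$ be the set of points $w\in L$ such that the vectors $s(P)$, for all limit planes $P$ at $w$, lie in an open half-plane of $K_w$. The limit planes of $L$ form a compact set, so $O$ is open in $L$. Having positive inner product with all the $s(P)$ is an open convex condition on a vector. A partition of unity therefore gives a nowhere zero section of $K$ over $O$.

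The set $A=L\setminus O$ consists of singular points. Near $w\in A$ write $L=\R^n\cup\bigcup C(\Lambda_i)$, and put $R(w)=T_w\R^n$. This does not depend on the chart. Indeed, a linear subspace of the tangent cone of $L$ projects, in the fiber, into a union of linearly independent rays. So it projects to zero, and $R(w)$ is the only $n$-plane in the tangent cone.

We claim that $R$ is continuous on $A$. Since the $\Lambda_i$ have no tangencies, their fronts have bounded second fundamental form. So every limit plane at a point $(q,t\xi)$, with $|\xi|=1$ and $t>0$, is within $O(t)$ of the single plane $\ker\xi\oplus\R\xi$. For small $t$, such a point lies in $O$. Thus near $w$ the set $A$ lies in $\R^n$, where $R=T\R^n$. This proves the claim, and $s(R)$ is a nowhere zero section of $K$ over $A$.

The two sections extend to nowhere zero sections over open sets $U_1,U_2\subset W$ which cover $L$. On $U=U_1\cup U_2$, the class $c_1(K)$ lifts to both groups $H^2(U,U_i)$. Its square then lifts to $H^4(U,U)=0$. Finally, the negative Liouville flow deforms $W$ into $U$.
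\end{proof}

\begin{remark}
The proof does not depend on which version of the arboreal models is used. It needs only that each singular germ is a zero section together with the cone over a Legendrian that has no tangencies and no opposite covectors. This holds for the models in \cite{S}. It also covers the boundary germs $L'\times\R_{\ge0}$ of \cite{AEN1}, at which one takes the plane $R$ of $L'$ times $\R$.
\end{remark}

\subsection{The example}

The example is $T^*\C P^2$ with a thickened $2$-handle and a $4$-handle attached. The main point is to arrange that the top bone has only folds near its joint on the middle bone.

Let $Q=T^*\R_w\times\C_v$. Call a Lagrangian surface in $Q$ \emph{convex} if $w$ restricts to a submersion on it, and $v$ maps each level curve of $w$ to an immersed plane curve of nowhere zero curvature. For an arc $\gamma\subset\C$ of a circle, $M_0=\R_w\times\gamma$ is convex. Choose symplectic coordinates $(z,p_z)$ near $\gamma$ with $\gamma=\{p_z=0\}$. They identify $Q$ with $T^*M_0$ near $M_0$.

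\begin{lemma}\label{l:convex}
There is an embedded closed front $h\subset M_0$, with positive conormal $n$, two cusps and Maslov index $\pm2$, and a symplectomorphism germ $\Psi$ fixing $M_0$ pointwise, such that $N_0=\{\Psi(h,tn):0<t<t_0\}$ is convex for small $t_0$.
\end{lemma}

\begin{proof}
Take a circle with one zigzag. Isotope it so that each cusp is a translate of $(w,z)=(\pm u^2,\frac23u^3)$, and so that elsewhere $w|_h$ has nondegenerate critical points. These \emph{turning points} are where $n_z$ changes sign. Call the other smooth points \emph{ordinary}.

Let $\Psi$ be the time-one flow of a Hamiltonian $G=R(p,p)+A(p,p,p)$, where $R$ and $A$ are symmetric tensors on $M_0$, and the base point moves with velocity $\partial G/\partial p$. At an ordinary point, $w$ is a submersion on the closure of $N_0$, and its level curve leaves $M_0$ with $dp_z/dt=n_z\neq0$. Let $\kappa$ be the curvature of this curve at $t=0$, oriented by increasing $t$. We take $A=0$ near the cusps and turning points.

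\emph{At a cusp.} Up to reflections of $w$ and $z$, we have $h=(u^2,\frac23u^3)$ and $n=(-u,1)$. Take $G=p_wp_z$. Then $w=u^2+t$ on $N_0$, and the level curve $w=\ell$ is
\[
(z,p_z)=\big(\tfrac53u^3-\ell u,\ \ell-u^2\big),\qquad u^2<\ell .
\]
Here $z'p_z''-p_z'z''=10u^2+2\ell$, and the speed is $O(\sqrt\ell)$. So the curvature tends to infinity uniformly as $\ell\to0$, and the same holds in the coordinate $v$. Thus $N_0$ is convex near the cusp, and $\kappa$ has opposite signs on its two sides.

\emph{At a turning point.} After a translation, $h$ is $w=g(z)$ with $g(0)=g'(0)=0\ne g''(0)$, and $n=\pm(1,-g')$. Take $G=\frac\rho2p_w^2$ with $\rho\ne0$. Then $w=g(z)\pm\rho t$ is a submersion. Its level curve through the point is $p_z=gg'/\rho=O(z^3)$, which has the curvature of $\gamma$. So $N_0$ is convex nearby. Along nearby level curves, $t$ increases in the direction of $\mp\rho g'\partial_z$. Hence $\kappa$ again changes sign, and we can choose the direction of the change by choosing the sign of $\rho$.

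\emph{Matching the signs.} We want $\kappa$ to have the same sign at both ends of each interval of ordinary points. On one of the two arcs joining the cusps, this is possible exactly when the number of turning points has the right parity. Rotating the second cusp by $\pi$, by a local isotopy of $h$, reverses $n_z$ there and so changes this parity. It does not change the signs of $\kappa$ at that cusp. So we can make the first arc work. The second then works too, since the total number of cusps and turning points is even.

\emph{At ordinary points.} Extend $R$ arbitrarily. The term $A$ moves $\Psi(h,tn)$ by $3t^2A(n,n,\cdot)+O(t^3)$. Along a level curve at $t=0$, this changes $d^2z/dt^2$ by $6A(n,n,n)/n_z$ and leaves the rest of the $2$-jet of $(z,p_z)$ unchanged. So $\kappa$ is an affine function of $A(n,n,n)$ with nonzero slope, and we can choose $A$ so that $\kappa$ vanishes nowhere. The lemma follows by compactness.
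\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
\emph{Step 1: spinning.} Give $T^*S^1_\theta\times Q\times\R$ its standard contact form, using the rotation-invariant primitive on $\C$. This is the $1$-jet space of $S^1\times\R^2$, with base coordinates $(\theta,w,\operatorname{Re}v)$. Embed $S^1\times\R^3$ in a ball in $Z=\C P^2$, so that the jet space becomes an open subset of $S^*Z$. The map
\[
(\theta,p_\theta,v)\mapsto(\theta,\,p_\theta-\tfrac12|v|^2,\,e^{i\theta}v)
\]
preserves the contact form. Let $D\subset M_0$ be a disk with $h$ in its interior. Apply this map to the Legendrian lift of $S^1\times(D\cup N_0)$, and call the result $M\cup N_1$.

Both $M$ and $N_1$ have only folds. To see this, let $s$ parametrize the level curves of $w$. The projection to the base is $(\theta,w,s)\mapsto(\theta,w,\operatorname{Re}(e^{i\theta}v))$. It is singular where $\operatorname{Re}(e^{i\theta}v_s)=0$, and there $\operatorname{Re}(e^{i\theta}v_{ss})\ne0$ by convexity.

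Choose a torus $T=\{t=t_1\}\cong S^1\times h$ in $N_1$, transverse to the folds. The Maslov index along $S^1$ is $\pm2$, on $M$ as well as on $N_1$. Along $h$ it is also $\pm2$, because any two Lagrangian plane fields over $D$ are homotopic. So the Maslov class vanishes on one of the two diagonals of $T$.

\emph{Step 2: filling.} Let $N$ be a solid torus with boundary $T$ and with that diagonal as meridian. The Maslov class extends over $N$, so the co-oriented fold curves on $T$ bound a co-oriented surface $\Sigma\subset N$. Thicken $N$ to an open $4$-manifold $\widehat N\simeq N$, using the model $(\sigma,u^2,u^3)\in\Sigma\times\R^2$ near $\Sigma$ and the product with $\R$ elsewhere. Then $N\subset\widehat N$ is a co-oriented front with cuspidal edge $\Sigma$. By \eqref{eq:cusp}, the front of $N_1$ near $T$ extends to an immersion $\iota$, into $Z$, of a neighborhood of $T$ in $\widehat N$.

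No component of $\widehat N\setminus T$ is relatively compact. So by the relative h-principle for immersions of open manifolds \cite[\S7.2]{EM}, $\iota$ extends to an immersion of $\widehat N$ if $d\iota$ extends to a fiberwise isomorphism $T\widehat N\to TZ$.

The bundle $T\widehat N$ is orientable, since it is so along $T$, which carries the fundamental group. As $\widehat N\simeq S^1$, it is trivial. Thus $d\iota$ amounts to a map from $T$ to the oriented frame bundle of $Z$. This bundle is simply connected, because $\C P^2$ is simply connected and not spin. The map lands over a ball and $H_2(SO(4);\mathbb Z)=0$, so it is null-homologous, and hence null-homotopic. Therefore $\iota$ extends.

The conormal lift of $\iota(N)$ has only folds. Join it to $N_1\cap\{t\le t_1\}$. Since $3+3<7$, a generic small perturbation, fixed for small $t$, makes the result an embedded Legendrian $N_2$ disjoint from $M$. It still has only folds.

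\emph{Step 3: the handles.} Take the product of a thickened source on $\R^4$ (Lemma \ref{l:thick}), with marrow $D$, and $(\R^4,\,2y\,dx+x\,dy)$. This is a thickened $2$-handle. Its attaching region $\{|x|=1\}$ is a neighborhood of the zero section in $J^1(S^1\times D)$. Attach a thin such handle to the disk bundle of $T^*Z$ along $M$, using the lift of $\Psi$ followed by the spinning map. Call the result $W_2$.

The product of the positive conormal of $h$ with $\R^2_x$ is an invariant Lagrangian in the handle, and it meets the attaching region in $N_2$. Together with the trajectories through the rest of $N_2$, it cuts out a closed Legendrian
\[
\Lambda\cong(D^2\times h)\cup_T N\subset\partial W_2 .
\]
The meridians of these two solid tori meet once, so $\Lambda\cong S^3$. Attach a $4$-handle along $\Lambda$ to obtain $W$.

The marrows of $W$ are $Z$, $D$ and a point. The top bone projects to $D$ with front $h$. The middle and top bones cut out $M$ and $N_2$ in $S^*Z$. So all three front projections have only folds.

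\emph{Step 4: the Chern class.} We have $W_2\simeq Z\vee S^2$. Let $f:W_2\to D^2/\partial D^2=S^2$ be given by the coordinate $x$ on the handle and be constant elsewhere. Let $\mu$ be the pullback of a generator of $H^2(S^2)$. The line bundle $K$ is trivialized over $T^*Z$ by the vertical planes, and over the handle by the planes $\{dp=dy=0\}$. On the attaching circle these trivializations differ by the Maslov index of $M$. Hence $2c_1=\pm2\mu$.

The regular fibers of $f|_\Lambda$ are the circles $\{x\}\times h$. The meridian of $N$ is a diagonal of $T$, so two of these circles have linking number $\pm1$. Thus $f|_\Lambda$ has Hopf invariant $\pm1$, and $f$ extends to a map $W\to\C P^2$ of degree $\pm1$ on the new $4$-cell. So $\mu^2$ is, up to sign, the cohomology class of that cell. It has infinite order because $H^3(W_2)=0$.

Therefore $c_1(W)^2$ has infinite order. Weinstein homotopies preserve $c_1$, so Theorem \ref{thm:obs} completes the proof.
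\end{proof}

\end{document}
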